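\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\br}{\mathbf r}\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}\newcommand{\bu}{\mathbf u}
\newcommand{\bk}{\mathbf k}\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}\newcommand{\vc}{\mathbf v_{\rm c}}
\newcommand{\nc}{n_{\rm c}}\newcommand{\muc}{\mu_{\rm c}}
\newcommand{\ec}{\varepsilon_{\rm c}}
\newcommand{\cC}{\mathcal C}\newcommand{\cH}{\mathcal H}

\begin{document}

\title{A Well-Posed and Exactly Conserving Finite Temperature Kinetic Theory:\\
The Cell-Averaged ZNG Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Zaremba--Nikuni--Griffin (ZNG) scheme couples a dissipative Gross--Pitaevskii
equation to a quantum Boltzmann equation. We show that it does not always define a
well-posed evolution. For a nearly saturated thermal cloud, the quantum pressure in
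the collisional integral acts as a negative diffusion, and linear perturbations of
wavenumber $k$ grow as $\exp(\gamma k^2t)$. We give an explicit criterion for this
failure. Dropping the quantum pressure, as is done in simulations, produces instead
an unbounded growth rate at arbitrarily small counterflow. We then construct a scheme
free of both defects. It retains exactly the conservation of number, energy, momentum
and angular momentum, the $H$-theorem, the Kohn mode and the ZNG equilibria, including
those with vortices. We prove local existence, uniqueness and Lipschitz dependence
for large data in a three-dimensional trap, with both collisional integrals and no
momentum cutoff.
\end{abstract}
\maketitle

\section{Introduction}

Experiments on partially condensed Bose gases call for a theory in which the
condensate and the thermal cloud both evolve and exchange atoms. The standard theory
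of this kind is that of Zaremba, Nikuni and Griffin \cite{ZNG,book}, which builds on
Kirkpatrick and Dorfman \cite{KD} and is reviewed by Allen {\it et al.}~\cite{Allen}.
It has been applied to collective modes \cite{scissors}, vortex decay \cite{vortex}
and condensate growth \cite{growth}, and extended to mixtures and dipolar gases
\cite{Lee,dipolar}. Its central claim is to be a closed set of evolution equations
which conserves total number and energy.

Whether these equations determine an evolution has, to our knowledge, been studied
only for reduced models. Most rigorous work concerns uniform gases (see e.g.\
Refs.~\cite{AGT,ST}). Arkeryd and Nouri \cite{AN} treat small perturbations of
equilibrium in one space dimension, with a frozen energy gap, an infrared cutoff and
no thermal--thermal collisions; their model does not conserve total energy. Soffer
and Tran \cite{Soffer} work in three dimensions, with a linear collision operator and
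no transfer of atoms.

We show that the full equations contain an obstruction, and we remove it. There are
three results:
(i) a new closure, the cell-averaged scheme, keeps the exact conservation laws and
equilibria of ZNG (Theorem~\ref{t1});
(ii) it is locally well posed for data of any size, with or without vortices
(Theorem~\ref{t2});
(iii) the original equations are linearly ill posed, in the sense of Hadamard, on an
explicit class of states that includes nearly saturated Bose--Einstein clouds, and
their usual numerical simplification is so at any counterflow
(Theorems~\ref{t3} and~\ref{t4}).
The new scheme keeps the Hartree--Fock spectrum and still needs a seed condensate, so
it does not address very low temperatures or the critical region.

\section{Methodology}

We set $\hbar=m=k_{\rm B}=1$, $g=4\pi a>0$ and $\int_\bp=\int d\bp/(2\pi)^3$. The gas
is either in a trap $V=\frac12\sum_i\omega_i^2x_i^2$ with all $\omega_i>0$, or in a
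periodic box with $V=0$. Its state consists of the condensate wavefunction $\phi$ and
the thermal distribution $f(\bp,\br,t)$, with densities $\nc=|\phi|^2$ and
$n'=\int_\bp f$.

\subsection{Mean-Field Coupling}

Let $\chi$ be a smooth, real, radial function of unit integral, supported in a ball
of radius $\ell$ (smaller than half the box). We write $\overline X$ for the
convolution of $X$ with $\chi$. As in the numerical implementation of Jackson and
Zaremba \cite{JZ}, we smooth the mean fields that involve the thermal cloud:
\begin{equation}
H=-\tfrac12\nabla^2+V+g\nc+2g\overline{n'},\qquad
U=V+2g(\overline{\nc}+\overline{n'}).
\label{mf}
\end{equation}
Removing the bars gives the contact mean field of Ref.~\cite{Allen}. The total energy
\begin{equation}
E=\int d\br\Big[\tfrac12|\nabla\phi|^2+V(\nc+n')+\tfrac g2\nc^2
+2g\nc\overline{n'}+gn'\overline{n'}+\int_\bp\tfrac12p^2f\Big]
\end{equation}
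has variational derivatives $H\phi$ with respect to $\phi^*$ and $p^2/2+U$ with
respect to $f$. Where $\phi\ne0$, the velocity and energy of a condensate atom are
\begin{equation}
\vc={\rm Im}\frac{\nabla\phi}{\phi},\qquad
\ec={\rm Re}\frac{H\phi}{\phi}=\muc+\tfrac12v_{\rm c}^2 .
\end{equation}
The local chemical potential $\muc$ contains the quantum pressure
$-\nabla^2\sqrt{\nc}/(2\sqrt{\nc})$.

\subsection{Particle-Exchanging Collisions}

Collisions between thermal atoms are described by
\begin{equation}
C_{22}[f](\bp_1)=4\pi g^2\int_{\bp_2}\int_{\bp_3}
\delta\Big(\frac{p_1^2+p_2^2-p_3^2-p_4^2}{2}\Big)
\big[f_3f_4(1+f_1+f_2)-f_1f_2(1+f_3+f_4)\big],
\end{equation}
where $f_i=f(\bp_i)$ and $\bp_4=\bp_1+\bp_2-\bp_3$. For a collision with a condensate
atom of momentum $\bq$, put $\bp_3=\bq+\bu$, $\bp_4=\bq+\bu'$ and
$\bp_2=\bq+\bu+\bu'$. We define $Q(f;\bq,\Delta)$ by its action on a test function
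$\psi(\bp)$:
\begin{align}
\int_\bp\psi\,Q&=4\pi g^2\int_\bu\int_{\bu'}\delta(\bu\cdot\bu'-\Delta)\,
F\,(\psi_3+\psi_4-\psi_2),\label{Q}\\
F&=f_2(1+f_3)(1+f_4)-(1+f_2)f_3f_4=f_2(1+f_3+f_4)-f_3f_4 .\nonumber
\end{align}
Taking $\psi=1$, $\bp$ and $p^2/2$ gives
\begin{equation}
\int_\bp\big(1,\ \bp,\ \tfrac12p^2\big)Q=2R\,\big(1,\ \bq,\ \tfrac12q^2-\Delta\big),
\qquad R(f;\bq,\Delta)\equiv\tfrac12\int_\bp Q .
\label{mom}
\end{equation}
In this notation the ZNG equations \cite{Allen} are
\begin{equation}
i\partial_t\phi=(H-iR)\phi,\qquad
(\partial_t+\bp\cdot\nabla-\nabla U\cdot\nabla_\bp)f=\nc Q+C_{22},
\label{zng}
\end{equation}
with $\bq=\vc$ and the gap $\Delta=U-\muc$. Through $\Delta$, the source term $R$
depends on {\it second derivatives} of $\phi$. It therefore belongs to the principal
part of the equation, and nothing fixes the sign with which it enters.

\subsection{The Cell-Averaged Scheme}

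We call the closed ball of radius $\ell$ about $\br$ the {\it cell} at $\br$. Thermal
atoms at $\br$ will exchange particles with the condensate of this whole cell. The
exchanged atoms have momentum, energy and gap
\begin{equation}
\bq=\overline{\vc},\qquad \varepsilon=\overline{\ec},\qquad
\Delta=U+\tfrac12q^2-\varepsilon .
\label{cell}
\end{equation}
These are plain averages of $\vc$ and $\ec$, not weighted by the density.

Fix a threshold density $n_*>0$, which may be arbitrarily small. Let $\vartheta$ be a
smooth nondecreasing function, equal to $0$ below $1$ and to $1$ above $2$. With
$n_{\min}(\br)$ the minimum of $\nc$ over the cell, define
\begin{equation}
\nu=\nc\,\vartheta(n_{\min}/n_*)\,\vartheta(|\Delta|/gn_*),\qquad
\Gamma=2\nu R(f;\bq,\Delta).
\label{nu}
\end{equation}
A cell is {\it active} if $\nu\neq0$. Cells with $n_{\min}\le n_*$ are inactive, and
Eq.~(\ref{cell}) is not needed for them. In particular, no active cell contains a
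vortex. The scheme is
\begin{equation}
\boxed{\begin{gathered}
i\partial_t\phi=H\phi-\frac{i\,\overline\Gamma}{2\phi^*},\\
(\partial_t+\bp\cdot\nabla-\nabla U\cdot\nabla_\bp)f=\nu\,Q(f;\bq,\Delta)+C_{22}[f].
\end{gathered}}
\label{new}
\end{equation}
The source $\overline\Gamma$ vanishes outside the active cells, so we divide by
$\phi^*$ only where $\nc>n_*$. The same kernel gathers $\vc$ and $\ec$ and
distributes $\Gamma$. A similar pairing underlies energy-conserving particle methods
in plasma physics \cite{Lewis}.

\subsection{Conservation Laws and Equilibria}

Let $n=\nc+n'$. Denote by $N$, $\mathbf X=\int\br n$, $\mathbf P$ and $\mathbf L$ the
total number, first moment, momentum and angular momentum, and let
$S=\int d\br\int_\bp[(1+f)\ln(1+f)-f\ln f]$.

\begin{theorem}\label{t1}
For any $\ell$ and $n_*$, solutions of Eq.~(\ref{new}) have the following properties.

(a) $N$ and $E$ are constant, and $\dot{\mathbf P}=-\int n\nabla V$. In the trap,
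$\dot{\mathbf X}=\mathbf P$ and $\dot{\mathbf L}=-\int n\,\br\times\nabla V$.

(b) For $f>0$, $\dot S\ge0$.

(c) In the trap, any solution may be set in undamped rigid oscillation along any path
with $\ddot\by=-\nabla V(\by)$.

(d) Every equilibrium of ZNG with the mean field (\ref{mf}), at rest or rotating, and
with any arrangement of vortices, is an exact solution.
\end{theorem}

\begin{proof}
(a) Without collisions these laws follow from the variational derivatives of $E$.
Internal forces and torques cancel because $\nabla$ and $\br\times\nabla$ are
antisymmetric and commute with convolution by a radial kernel. The term $C_{22}$
conserves number, momentum and kinetic energy at each point. It remains to balance
the exchange terms.

These add $-\overline\Gamma\phi/(2\nc)$ to $\partial_t\phi$ and leave the phase
unchanged. The condensate thus loses number, first moment, momentum, energy and
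angular momentum at the rates
\begin{equation}
\int\overline\Gamma\,(1,\br,\vc,\ec,\br\times\vc)
=\int\Gamma\,(1,\br,\bq,\varepsilon,\overline{\br\times\vc}),
\label{loss}
\end{equation}
where we used that $\chi$ is even. An active cell is simply connected and contains no
zero of $\phi$, so $\vc=\nabla\theta$ there with $\theta$ single valued. Hence
\begin{equation}
\overline{\br\times\vc}-\br\times\bq
=\int d\by\,\chi(\by)\,\by\times\nabla\theta(\br+\by)=0,
\label{spin}
\end{equation}
by an integration by parts, since $\by\times\nabla\chi=0$. By Eqs.~(\ref{mom}) and
(\ref{cell}), the thermal cloud gains the same five quantities at the rates
$\int\Gamma\,(1,\br,\bq,\varepsilon,\br\times\bq)$. These cancel the losses.

(b) Transport preserves $S$, and $C_{22}$ increases it by the usual $H$-theorem. Write
$F=A-B$ with $A=f_2(1+f_3)(1+f_4)$ and $B=(1+f_2)f_3f_4$. For $\psi=\ln(1+1/f)$ the
integrand of Eq.~(\ref{Q}) contains $(A-B)\ln(A/B)\ge0$, and $\nu\ge0$.

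(c) The collisionless equations are invariant under
$\phi\to\phi(\br-\by)e^{i\dot\by\cdot\br+i\theta_0(t)}$ and
$f\to f(\bp-\dot\by,\br-\by)$, for a suitable $\theta_0$; this is Dobson's harmonic
potential theorem \cite{Dobson}. Now
$\Delta=U-\overline{\muc}-\frac12(\overline{v_{\rm c}^2}-q^2)$. The last bracket is
unchanged by a boost, and $V-\overline V$ is constant. So $\Delta$ and $\nu$ are simply
translated, while $\bq$ is translated and shifted by $\dot\by$. The collisional
integrals are covariant under this change.

(d) Let the angular velocity $\boldsymbol\Omega$ vanish or lie along a symmetry axis of
the trap. An equilibrium satisfies
$(H-\boldsymbol\Omega\cdot\hat{\mathbf L})\phi=\mu\phi$ and $f=1/(e^{x}-1)$, with
$Tx=p^2/2+U-\boldsymbol\Omega\cdot(\br\times\bp)-\mu>0$. The first condition gives
$\ec-\boldsymbol\Omega\cdot(\br\times\vc)=\mu$ pointwise. Averaging over an active cell
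and using Eq.~(\ref{spin}), we find
\[
T(x_3+x_4-x_2)=\varepsilon-\boldsymbol\Omega\cdot(\br\times\bq)-\mu=0 .
\]
Thus $A/B=e^{x_3+x_4-x_2}=1$ and $Q=0$. Also $C_{22}=0$, so the state evolves exactly
as it does in ZNG.
\end{proof}

\subsection{Numerical Implementation}

The scheme can be inserted in the test-particle method of Ref.~\cite{JZ}. One convolves
$\vc$ and $\ec$ with $\chi$, samples collisions using $\bq$, $\Delta$ and $\nu$, and
convolves the net transfer $\Gamma$ before updating $\phi$. A natural choice of $\ell$
is the thermal wavelength $\lambda_T=\sqrt{2\pi/T}$, below which a semiclassical
distribution has no meaning. We report no simulations here.

\section{Validity Issues}

\subsection{Bounds on the Collisional Integrals}

Let $h=1+V+p^2/2$. Given $b,\lambda>0$, we use the weights and norms
\begin{equation}
W_0=1,\quad W_j=e^{(jb-\lambda t)h}\ \ (j=1,2,3),\qquad
\|G\|_j=\int d\bp\,W_j|G|,
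\end{equation}
for $0\le t\le t_*=b/(2\lambda)$. Note that $W_j/W_3\le e^{-bh}$ for $j\le2$. Gaussian
weights that decrease in time are a standard device for hard spheres \cite{Ukai}.
Constants $C$ below never depend on $\lambda$.

\begin{lemma}\label{l1}
Fix $\br$ and let $|f|,|\tilde f|\le M/W_3$. Let $\cC$ be $C_{22}$ or $Q$; for $Q$,
assume also that $V$, $|\bq|$, $|\Delta|$ and $1/|\Delta|$ are at most $M$. Then, for
$j\le2$ and with $C$ depending only on $M$, $b$ and $g$,
\begin{align}
|\cC[f]|&\le Ch/W_3,\label{la}\\
\|\cC[f]-\cC[\tilde f]\|_j&\le C\|h(f-\tilde f)\|_j .\label{lb}
\end{align}
For $j=1,2$ we have in addition
\begin{equation}
\|\nabla_\bp C_{22}\|_j\le C\|h\nabla_\bp f\|_j,\qquad
\|\nabla_{\bp,\bq,\Delta}Q\|_j\le C\big(1+\|h\nabla_\bp f\|_j\big).
\label{lc}
\end{equation}
\end{lemma}

\begin{proof}
Let $d\sigma$ denote integration over the colliding momenta against the conservation
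laws, let $\langle p\rangle=(1+p^2)^{1/2}$, and put $G=f-\tilde f$.

For $C_{22}$ with $\bp_1$ fixed, $d\sigma$ reduces to a multiple of
$|\bp_1-\bp_2|\,d\bp_2$. Hence $\int d\sigma\,e^{-bh(\bp_2)}\le C\langle p_1\rangle$.
Energy conservation gives $W_j(\bp_1)W_j(\bp_2)=W_j(\bp_3)W_j(\bp_4)$. Every monomial
in $C_{22}$ contains $f_1f_2$ or $f_3f_4$, and so is at most
$C/[W_3(\bp_1)W_3(\bp_2)]$. This proves (\ref{la}). In the difference, each monomial
has one factor $G$, which by the symmetry of $d\sigma$ we may place at $\bp_1$. It is
then at most $C|G_1|/W_3(\bp_2)$. The weight at any of the four momenta is at most
$W_j(\bp_1)W_j(\bp_2)$, and (\ref{lb}) follows. Since $C_{22}$ commutes with
translations in $\bp$, (\ref{lb}) implies the first part of (\ref{lc}).

For $Q$, the quantity $h(\bp_3)+h(\bp_4)-h(\bp_2)$ is bounded. Thus $W_j(\bp_2)$ and
$W_j(\bp_3)W_j(\bp_4)$ agree up to constant factors. With $\bp_2$ fixed,
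\begin{equation}
\bp_{3,4}=\tfrac12(\bp_2+\bq)\pm\rho\,\mathbf s,\qquad
\rho=\big(\tfrac14|\bp_2-\bq|^2-\Delta\big)_+^{1/2},\qquad
d\sigma\propto\rho\,d\mathbf s,
\label{sphere}
\end{equation}
where $\mathbf s$ runs over the unit sphere. With $\bp_3$ fixed, $d\sigma$ is
$1/|\bu|$ times the area on the plane $\bu\cdot\bu'=\Delta$, and on this plane
$1/|\bu|\le M|\bu'|$. Therefore
\begin{equation}
\int_{\bp_2\,\rm fixed}d\sigma\le C\langle p_2\rangle,\qquad
\int_{\bp_3\,\rm fixed}d\sigma\,\langle p_4\rangle
\Big(1+\frac1{|\bu-\bu'|}\Big)e^{-bh(\bp_4)}\le C .
\label{marg}
\end{equation}
The second bound uses the local integrability of $1/|\bu-\bu'|$ on planes. The same
holds with $3$ and $4$ interchanged. We also have
\begin{equation}
|F|\le\frac{C}{W_3(\bp_2)},\qquad
|F-\tilde F|\le C\Big(|G_2|+\frac{|G_3|}{W_3(\bp_4)}+\frac{|G_4|}{W_3(\bp_3)}\Big).
\label{Fb}
\end{equation}
Together with (\ref{marg}), this proves (\ref{la}) and (\ref{lb}).

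Let $|F'|$ be the size of the gradient of $F$ in its three momenta. It obeys the
second bound in (\ref{Fb}), with $|G|$ replaced by $|\nabla_\bp f|$. Let $\partial$ be
a derivative in $\bp$, $\bq$ or $\Delta$.

The part of $Q$ with $\bp=\bp_2$ is a multiple of $\rho\int F\,d\mathbf s$, which
vanishes at the threshold $\rho=0$. Since $|\partial\rho|\le C\langle p\rangle/\rho$
and $\rho\le C\langle p\rangle$, its derivative is at most
\[
C\langle p\rangle\int d\mathbf s\,\big(|F|/\rho+|F'|\big)
\]
on the set $\rho>0$. The first term has bounded norm, because $1/\rho$ is locally
integrable in $\bp$. The term with $\nabla f_2$ has norm at most
$C\|h\nabla_\bp f\|_j$. For the terms with $\nabla f_3$ and $\nabla f_4$ we use
$d\bp\,d\mathbf s\propto d\sigma/|\bu-\bu'|$ and
$\langle p_2\rangle\le C\langle p_3\rangle\langle p_4\rangle$, and apply (\ref{marg}).

The parts with $\bp=\bp_3$ and $\bp=\bp_4$ are equal, and each is a multiple of
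$\int d\bu'\,\delta(\bu\cdot\bu'-\Delta)F$ with $\bu=\bp-\bq$. When $\partial$ acts on
the delta function, we write $\delta'=|\bu|^{-2}\bu\cdot\nabla_{\bu'}\delta$ and
integrate by parts. Using $1/|\bu|\le M|\bu'|$ again, the derivative is at most
$C\int d\sigma\,\langle p_4\rangle^2(|F|+|F'|)$. As
$W_j(\bp_3)\langle p_4\rangle^2\le CW_j(\bp_2)$ for $j\ge1$, the bounds (\ref{marg})
and (\ref{Fb}) complete the proof.
\end{proof}

By mollification, the derivative bounds also hold when $\nabla f$ is a measure and the
norms are weighted total variations.

\subsection{Validity Domain}

Let $H_0=-\frac12\nabla^2+V$, and let $\cH$ be the space with norm
$\|(1+H_0)^{3/2}\phi\|_{L^2}$. In the box this is the Sobolev space $H^3$; in the trap
it is $\{\phi\in H^3:\ r^3\phi\in L^2\}$. It is an algebra of bounded $C^1$ functions,
on which $e^{-iH_0t}$ is unitary. In this subsection $\|\cdot\|_j$ includes integration
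over $\br$, and $\nabla f$ is the full phase-space gradient.

\begin{theorem}\label{t2}
Let $\phi_0\in\cH$ and $f_0\ge0$, with $e^{3bh}f_0\in L^\infty$ and
$e^{2bh}\nabla f_0\in L^1$ for some $b>0$. There is a $\lambda$, depending only on these
norms and on the parameters of the scheme, such that Eq.~(\ref{new}) has a solution on
$[0,t_*]$ with $\phi\in C([0,t_*];\cH)$, $f\ge0$, and $\sup W_3f$ and $\|\nabla f\|_2$
bounded. It is unique among solutions obeying such bounds. For two data in a bounded
set,
\begin{equation}
\sup_{t\le t_*}\big(\|\phi-\tilde\phi\|_\cH+\|f-\tilde f\|_1\big)
\le C\big(\|\phi_0-\tilde\phi_0\|_\cH+\|f_0-\tilde f_0\|_1\big).
\label{lip}
\end{equation}
\end{theorem}

No smallness is assumed, and $\phi_0$ may have arbitrary zeros.

\begin{proof}
Put
\[
[G]_j=\max\Big\{\sup_t\|G\|_j,\ \frac\lambda2\int_0^{t_*}\|hG\|_j\,dt\Big\}.
\]
Let $M$ be one plus twice the largest of the three initial norms. Let $\mathcal B$ be
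the set of time-dependent pairs $(\phi,f)$ for which $\sup\|\phi\|_\cH$, $\sup W_3|f|$
and $[\nabla f]_2$ are at most $M$. For the moment $\nabla f$ may be a measure. Then
$\mathcal B$ is complete for the distance
$d=\sup_t\|\phi-\tilde\phi\|_\cH+[f-\tilde f]_1$.

{\it The fields.} On $\mathcal B$, the functions $U-V$ and $\overline{n'}$ are bounded
with all their derivatives. They depend on $(\phi,f)\in\cH\times L^1$ in a Lipschitz
way. Wherever $1/\phi$ occurs in the scheme, it may be replaced by the smooth function
$\iota(\phi)=\vartheta(2|\phi|^2/n_*)/\phi$. Bounded sets of $\cH$ decay uniformly at
infinity, so $\iota(\phi)$ and $\nu$ are supported in a fixed bounded region.

It follows that $\bq$ and $\varepsilon$, being convolutions with $\chi$, are bounded in
$C^1$ and Lipschitz in $(\phi,f)$. The same holds for $\Delta$ on that region. The
minimum $n_{\min}$ is Lipschitz in $\br$, and in $\nc$ for the supremum norm. The last
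factor in Eq.~(\ref{nu}) keeps $|\Delta|\ge gn_*$, so Lemma~\ref{l1} applies, and it
shows that $\vartheta(|\Delta|/gn_*)Q$ is Lipschitz in $(\bq,\Delta)$, also across
$\Delta=0$.

Write $K=\nu Q+C_{22}$. The lemma, the chain rule and the bound $hW_1\le CW_2$ give
\begin{gather}
|K|\le Ch/W_3,\qquad \|\nabla K\|_2\le C(1+\|h\nabla f\|_2),\label{K1}\\
\|K-\tilde K\|_1\le CD,\qquad
D\equiv\|\phi-\tilde\phi\|_\cH+\|h(f-\tilde f)\|_1 .\label{K2}
\end{gather}
Likewise $\Gamma$ is bounded in $L^1$, with differences at most $CD$. Consequently
$\overline\Gamma$ has the same properties in $C^3$. The nonlinearity
\[
\mathcal N=(H-H_0)\phi-\tfrac i2\,\overline\Gamma\,\iota(\phi)^*
\]
therefore satisfies $\|\mathcal N\|_\cH\le C$ and
$\|\mathcal N-\tilde{\mathcal N}\|_\cH\le CD$. This is the step that fails for
Eq.~(\ref{zng}), where $R$ loses two derivatives of $\phi$.

{\it The iteration.} Given $(\phi,f)\in\mathcal B$, we solve the linear problems
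\[
(i\partial_t-H_0)\phi^+=\mathcal N,\qquad
(\partial_t+\bp\cdot\nabla-\nabla U\cdot\nabla_\bp)f^+=K
\]
with data $(\phi_0,f_0)$. The characteristics preserve volume, and along them
$|\dot h|=|\bp\cdot\nabla(U-V)|\le Ch$. For large $\lambda$ we thus have
$\dot W_j\le-\frac\lambda2hW_j$ for $j\ge1$. Any solution $G$ of this transport
equation with source $\Sigma$ then obeys
\begin{equation}
[G]_j\le\|G(0)\|_j+\int_0^{t_*}\|\Sigma\|_j\,dt .
\label{tr}
\end{equation}
Along characteristics, $Y=W_3|f^+|$ satisfies $\dot Y\le h(C-\lambda Y/2)$, so
$Y\le\max\{Y(0),2C/\lambda\}$. Since $U$ has bounded second derivatives, the source in
the equation for $\nabla f^+$ is at most $|\nabla K|+C|\nabla f^+|$. Using (\ref{K1}),
(\ref{tr}) and $t_*=b/(2\lambda)$, we obtain
\[
[\nabla f^+]_2\le\|\nabla f_0\|_2+\frac C\lambda\big(1+[\nabla f]_2+[\nabla f^+]_2\big),
\qquad \|\phi^+\|_\cH\le\|\phi_0\|_\cH+\frac C\lambda .
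\]
For large $\lambda$ the iteration therefore maps $\mathcal B$ to itself.

The difference $f^+-\tilde f^+$ has the source
$K-\tilde K+\nabla(U-\tilde U)\cdot\nabla_\bp\tilde f^+$, of norm at most $CD$. As
$\int D\,dt\le Cd/\lambda$, the distance after one step is at most $Cd/\lambda$. The
map is a contraction, and its fixed point solves Eq.~(\ref{new}). Including the
difference of the data in this estimate gives (\ref{lip}). Applying it on successive
short intervals gives uniqueness.

{\it Positivity and regularity.} Write $f=f_+-f_-$ and keep the fields fixed. All loss
terms are proportional to $f(\bp)$, so $K[f_+]\ge0$ wherever $f\le0$. By (\ref{lb}),
the estimate (\ref{tr}) for $f_-$ reads $[f_-]_1\le(C/\lambda)[f_-]_1$. Hence $f_-=0$.

Finally, freeze $U,\nu,\bq,\Delta$ at the solution. The bounds (\ref{la}) and
(\ref{lc}) were proved monomial by monomial, so they apply to differences as well. The
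iteration for $f$ alone then contracts in the norm $\sup W_3|G|+[\nabla G]_2$. Its
iterates have integrable gradients, and so does its limit $f$.
\end{proof}

These bounds justify the integrations by parts in Theorem~\ref{t1}(a). The loss rate
is at most $Ch$, so a Gaussian lower bound on $f_0$ propagates, which justifies (b)
for such data.

The restriction to a finite time cannot be removed for general data. For $\phi=0$ and
uniform $f$, Eq.~(\ref{new}) is the Nordheim equation, whose bounded isotropic
solutions of supercritical density blow up in finite time \cite{EV}.

\subsection{Relevance to Other Theories}

On uniform states with $\nc\ge2n_*$, Eq.~(\ref{new}) coincides with ZNG. On smooth
states away from the thresholds in Eq.~(\ref{nu}), each convolution changes its
argument by $O(\ell^2\nabla^2)$. The formal Chapman--Enskog derivation of the
Landau--Khalatnikov equations \cite{book} uses the collisional integrals only through
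first gradients, so its transport coefficients are unchanged. The main local
difference is that cells centred within about $\ell$ of a vortex line do not exchange
atoms.

Soffer and Tran \cite{Soffer} also average over the condensate, but they average only
the density multiplying a linear collision operator, and omit the source term.
Stochastic Gross--Pitaevskii theories with a static cloud \cite{GAF} have a damping
term of fixed sign, but exchange energy with a reservoir.

Smoothing the mean field is a separate matter, and is not new. With a contact mean
field, the Vlasov equation is itself ill posed near Penrose-unstable distributions
\cite{HKN}. The instabilities found below have a different origin, and they survive
this smoothing.

\section{Applications}

\subsection{Condensate Growth from a Nearly Saturated Cloud}

We now return to the original equations (\ref{zng}), in the box. Consider a uniform
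solution $(\phi_0(t),f(t))$ with $\nc>0$, $\vc=0$ and isotropic $f$, so that
$\Delta=g\nc$. It exists by Theorem~\ref{t2} with $n_*$ small, because the iteration
preserves uniformity and isotropy. The decisive quantity is
\begin{equation}
\kappa=\frac{\partial R}{\partial\muc}=-\frac{\partial R}{\partial\Delta}.
\end{equation}
At equilibrium $\kappa>0$, and it describes the collisional damping studied by
Williams and Griffin \cite{WG}.

Regard $f$ as a function of $e=p^2/2$. The angular integrals in Eq.~(\ref{Q}) give
\begin{equation}
R=c_0\iint_{4e_3e_4>\Delta^2}de_3\,de_4\,\big[f_2(1+2f_3)-f_3f_4\big],
\label{Riso}
\end{equation}
where $e_2=e_3+e_4+\Delta$ and $c_0=4a^2/\pi$. In the first term we use $(e_2,e_3)$ as
variables, so that $\Delta$ appears only in the limits of integration. We parametrise
the boundary by
\[
e_3=\tfrac12\Delta e^{s},\qquad e_4=\tfrac12\Delta e^{-s},\qquad
e_2=\Delta(1+\cosh s).
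\]
At fixed $e_3$, the lower limits of $e_4$ and $e_2$ move with $\Delta$ at the rates
$e^{-s}$ and $1+e^{-s}$. Combining $s$ with $-s$, we obtain the exact formula
\begin{equation}
\kappa=c_0\Delta\int_0^\infty J\,ds,\qquad
J=f_2\big[(1+e^s)(f_3+\tfrac12)+(1+e^{-s})(f_4+\tfrac12)\big]-f_3f_4 .
\label{kappa}
\end{equation}
By Eq.~(\ref{la}), $f$ is continuous in time uniformly in $\bp$. Being radial with an
integrable gradient, it is also continuous in $e>0$. Dominated convergence then shows
that $\kappa(t)$ is continuous.

We perturb by writing $\phi=\phi_0(1+\xi+i\theta)$ with $\xi,\theta$ real, and
$f\to f+\eta$. We consider one Fourier component $e^{i\bk\cdot\br}$, and put
$z=(\xi,\theta)$.

\begin{theorem}\label{t3}
Linearise the ZNG equations (\ref{zng}) about such a solution.

(a) Suppose $\kappa(0)<0$, with either the contact or the smoothed mean field. There
are $c,\gamma,t_0>0$ such that, for all large $k$ and $\eta(0)=0$,
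\begin{equation}
|z(t)|\ge c\,e^{\gamma k^2t}|z(0)|,\qquad 0\le t\le t_0 .
\label{grow}
\end{equation}
If $-2<\kappa(0)<0$, any $\gamma<|\kappa(0)|/4$ is allowed.

(b) Suppose $\kappa(0)>0$, with the smoothed mean field. Then, for a short time,
$|z|+\|\eta\|_1$ is at most a constant times its initial value, uniformly in $\bk$.
\end{theorem}

\begin{proof}
Let $\hat\chi$ be the Fourier transform of $\chi$, with $\hat\chi=1$ in the contact
case. The perturbed fields are
\[
\delta\bq=i\bk\theta,\quad
\delta U=2g\hat\chi\,(2\nc\xi+\delta n'),\quad
\delta\Delta=-\tfrac12k^2\xi+(4\hat\chi-2)g\nc\xi .
\]
The linearised equations read
\begin{align*}
\dot\xi&=\tfrac12k^2\theta-\delta R,\qquad
\dot\theta=-\tfrac12k^2\xi-2g\nc\xi-2g\hat\chi\,\delta n',\\
\dot\eta+i\bk\cdot\bp\,\eta&=i\,\delta U\,\bk\cdot\nabla_\bp f+\mathcal L\eta
+\nc\big(2\xi Q+\delta\Delta\,\partial_\Delta Q+\delta\bq\cdot\nabla_\bq Q\big),
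\end{align*}
where $\mathcal L$ is the linearisation of $\nc Q+C_{22}$ in $f$. At fixed $\bk$ they
are solved by the iteration of Theorem~\ref{t2}, since the additional couplings are
bounded.

Isotropy gives $\nabla_\bq R=0$. By (\ref{lb}) with $j=0$, we have
$\delta R=-\kappa\,\delta\Delta+O(\|\eta\|_1)$. The streaming term does not change
$|\eta|$, and the decay of $W_1$ absorbs $\mathcal L$. The remaining terms are bounded
by (\ref{la}) and (\ref{lc}). For $k\ge1$ we obtain
\begin{gather}
\dot z=\frac{k^2}2\,\mathsf A(t)z+O(|z|+\|\eta\|_1),\qquad
\mathsf A=\begin{pmatrix}-\kappa&1\\-1&0\end{pmatrix},\label{z}\\
\frac d{dt}\|\eta\|_1\le Ck|\hat\chi|\,\|\eta\|_1+Ck^2|z| .\label{eta}
\end{gather}
The matrix $\mathsf A$ has determinant $1$ and trace $-\kappa$. The real parts of both
eigenvalues therefore have the sign of $-\kappa$, and they equal $-\kappa/2$ if
$|\kappa|<2$.

(a) Choose $\Lambda>0$ below both real parts at $t=0$. There is a scalar product on
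$\mathbb C^2$ for which ${\rm Re}\langle z,\mathsf A(t)z\rangle\ge\Lambda|z|^2$ at
$t=0$ with strict inequality for $z\neq0$, and hence on some interval $[0,t_0]$. Put
$Y=|z|-\|\eta\|_1/k$. For large $k$, Eqs.~(\ref{z}) and (\ref{eta}) give
\[
\dot Y\ge(\tfrac12\Lambda k^2-Ck)|z|-Ck\,\frac{\|\eta\|_1}{k}
\ge(\tfrac12\Lambda k^2-Ck)\,Y .
\]
Since $Y(0)=|z(0)|$ and $|z|\ge Y$, this proves (\ref{grow}) for any
$\gamma<\Lambda/2$.

(b) We can now arrange ${\rm Re}\langle z,\mathsf Az\rangle\le-\Lambda|z|^2$, and
$k\hat\chi$ is bounded. For small fixed $\epsilon>0$, the quantity
$Y=|z|+\epsilon\|\eta\|_1$ obeys $\dot Y\le CY$ uniformly in $k\ge1$. For $k<1$ all
couplings are bounded.
\end{proof}

In case (a), perturbations of initial size $e^{-k}$ tend to zero with all their
derivatives as $k\to\infty$, yet their amplitudes at any $t\in(0,t_0]$ diverge. This is
Hadamard ill-posedness of the linearised problem; we do not prove non-existence for
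the nonlinear one.

We next show that case (a) occurs for thermal clouds. Take
$f=1/(e^{(e+\alpha)/T}-1)$, where $\alpha=U-\tilde\mu>0$ and $\tilde\mu$ is the chemical
potential of the cloud. Equilibrium corresponds to $\alpha=\Delta$. The condensate
grows for $\alpha<\Delta$, and the cloud saturates as $\alpha\to0$. We measure energies
in units of $T$.

{\it Saturated cloud.} For $\alpha=0$, put $\mathsf S(x)=2\sinh(x/2)$. Then
$F=-\mathsf S(\Delta)/[\mathsf S(e_2)\mathsf S(e_3)\mathsf S(e_4)]$. Rescaling
$e_3=\Delta x$ and $e_4=\Delta y$ gives
\[
-R=c_0\iint_{4xy>1}dx\,dy\;
\frac{\Delta}{\mathsf S(\Delta x)}\;\frac{\Delta}{\mathsf S(\Delta y)}\;
\frac{\mathsf S(\Delta)}{\mathsf S(\Delta(1+x+y))}.
\]
Each of the three factors has a strictly negative derivative in $\Delta$, because
$x\coth x$ exceeds $1$ and is increasing. Hence $\kappa<0$. The integral (\ref{kappa})
is continuous as $\alpha\to0$, by dominated convergence. {\it At every temperature and
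every condensate density, ZNG is thus linearly ill posed for a cloud sufficiently
close to saturation.}

{\it Threshold for $\Delta\ll T$.} Let $\alpha=\zeta\Delta^2/4$ with $\zeta>0$ fixed. On
the boundary, write $x=e_3$ and $y=e_4=\Delta^2/4x$, so that $\alpha=\zeta xy$. With
$\epsilon_i=e_i+\alpha$, we have $f_i=1/\epsilon_i-\frac12+\varrho(\epsilon_i)$, where
$\varrho$ is smooth and odd. For $\Delta/2\le x\le1$, substitution in
Eq.~(\ref{kappa}) gives
\[
\Delta J=\frac{\alpha(\Delta+2x+2y)}{\epsilon_2\epsilon_3\epsilon_4}
-\frac x{\epsilon_3}-\frac y{\epsilon_4}+O(x)
=2(\zeta-1)+O\Big(x+\frac\Delta x\Big).
\]
The only remainder in $J$ needing care is
$[\varrho(\epsilon_2)-\varrho(\epsilon_3)]/\epsilon_4$, which is
$O(\Delta/y)=O(x/\Delta)$. For $x\ge1$, the bound $|f_2-f_3|\le C\Delta e^{-x}$ gives
$\Delta J=O(xe^{-x})$. Integrating with $ds=dx/x$ and restoring units, we find
\begin{equation}
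\kappa=16\Big(\frac a{\lambda_T}\Big)^2
\Big[\Big(\frac{4k_{\rm B}T\,(U-\tilde\mu)}{(g\nc)^2}-1\Big)
\ln\frac{k_{\rm B}T}{g\nc}+O(1)\Big].
\end{equation}
As $g\nc/k_{\rm B}T\to0$, the sign therefore changes at
\begin{equation}
U-\tilde\mu\simeq\frac{(g\nc)^2}{4k_{\rm B}T}.
\end{equation}
Closer to saturation, short waves grow at the rate $|\kappa|\hbar k^2/4m$. All of these
states with $\alpha>0$ satisfy the hypotheses of Theorem~\ref{t2}.

\subsection{Counterflow in the Thomas--Fermi Closure}

An obvious remedy is to drop the quantum pressure from the collisional integral, that
is, to use $\Delta=g\nc$ in Eq.~(\ref{zng}). This is the form implemented in
Ref.~\cite{JZ}. It gives up exact energy conservation: for the contact mean field,
Eqs.~(\ref{mom}) and (\ref{zng}) yield $\dot E=\int R\sqrt{\nc}\,\nabla^2\sqrt{\nc}$.
It also fails to restore well-posedness.

Consider a uniform condensate at rest, and a cloud drifting through it,
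\[
f=\big[e^{(p^2/2+g\nc-\bw\cdot\bp)/T}-1\big]^{-1},\qquad 0<w^2<2g\nc .
\]
Here $F=0$, so this state is stationary. Keeping $f$ fixed and varying the arguments of
$R$, we have $F=B\,[e^{(g\nc+q^2/2-\Delta-\bw\cdot\bq)/T}-1]$. Hence
\begin{equation}
\delta R=-\kappa(\delta\Delta+\bw\cdot\delta\bq)+O(\|\eta\|_1),\qquad
\kappa=\frac{2\pi g^2}{T}\int_\bu\int_{\bu'}\delta(\bu\cdot\bu'-g\nc)\,B>0 .
\end{equation}

\begin{theorem}\label{t4}
Linearise the Thomas--Fermi closure, with the smoothed mean field, about this state.
As $k\to\infty$ in any direction not orthogonal to $\bw$, there are solutions with
$\eta(0)=0$ and
\[
|z(t)|\ge c\,|z(0)|\exp\big[(\tfrac12\kappa|\bw\cdot\bk|-C\sqrt k)\,t\big],
\qquad 0\le t\le t_* .
\]
\end{theorem}

\begin{proof}
Now $\delta\Delta=2g\nc\xi$ contains no factor $k^2$. Equations~(\ref{z}) and
(\ref{eta}) become
\[
\dot z=\begin{pmatrix}0&\frac12k^2+i\kappa\,\bw\cdot\bk\\-\frac12k^2&0\end{pmatrix}z
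+O(|z|+\|\eta\|_1),\qquad
\frac d{dt}\|\eta\|_1\le C\|\eta\|_1+Ck|z| .
\]
The eigenvalues are $\pm\frac12(ik^2-\kappa\,\bw\cdot\bk)+O(1)$, and the eigenvectors
tend to the orthogonal pair $(1,\pm i)$. Let $z_+$ and $z_-$ be the growing and decaying
components, and put $Y=|z_+|-|z_-|-\|\eta\|_1/\sqrt k$. For large $k$,
\[
\dot Y\ge(\tfrac12\kappa|\bw\cdot\bk|-C\sqrt k)|z_+|
-C\sqrt k\Big(|z_-|+\frac{\|\eta\|_1}{\sqrt k}\Big)
\ge(\tfrac12\kappa|\bw\cdot\bk|-C\sqrt k)\,Y .
\]
It suffices to start with $z_-=\eta=0$.
\end{proof}

This is the mechanism of Mizohata's condition for Schr\"odinger equations with
first-order terms \cite{Miz}. It differs from the physical instability driven by a
rotating cloud \cite{rot}, which sets in only above a Landau threshold. Here every
nonzero counterflow is unstable, at an unbounded rate.

In the cell-averaged scheme, $\delta\bq$ and the quantum pressure in $\delta\Delta$
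carry a factor $\hat\chi(k)$, and the source carries another. The terms responsible
for Theorems~\ref{t3}(a) and \ref{t4} are then bounded in $k$, in agreement with
(\ref{lip}). Both theorems concern the continuum equations about uniform states. They
do not show that published simulations on finite grids are inaccurate.

\section{Relevance to Other Systems}

Theorem~\ref{t1} uses little of the particular form of $Q$. It relies on the balance
(\ref{mom}), on Galilean covariance and detailed balance, and on the irrotational flow
of the condensate within an active cell. The ZNG theories of mixtures and dipolar gases
\cite{Lee,dipolar} also place a local condensate energy in their collisional integrals.
We therefore expect them to share the obstruction and to admit the same remedy,
although we have not proved this. The nonlinear limit $\ell\to0$ for $\kappa>0$, and
global existence near a trapped equilibrium, are not addressed here.

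\end{document}
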